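\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\let\wt\widetilde
\newcommand\m{\mathrm{m}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\begin{document}

\title{On coincidences between Mahler measures of tempered families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the tempered pencils $kA(x,y)+B(x,y)$ over $\Z$ whose Mahler measure is governed by an elliptic curve produce, up to shifts of~$k$, only finitely many Mahler measure functions, whatever their degree and genus.
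We then prove that two members of such pencils, with measures above an absolute constant, have $\Q$-isogenous elliptic curves if and only if the ratio of the measures is $e/d$ with $1\le d,e\le6$.
\end{abstract}

\subjclass[2020]{Primary 11R06; Secondary 11G05, 14J26, 14J27, 19F27}
\keywords{Mahler measure, tempered polynomial, regulator, isogeny, rational elliptic surface}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sintro}

The experiments of D.~Boyd \cite{Boy98} point to formulae
\begin{equation}
\m(P_k)=r_kL'(E_k,0), \qquad r_k\in\Q^\times,
\label{boyd}
\end{equation}
for the integer members of many families of polynomials $P_k(x,y)$, with $E_k$ an elliptic curve.
Isogenous curves share their $L$-function. Hence \eqref{boyd} predicts that two Mahler measures attached to isogenous curves have a rational ratio, however unlike the polynomials are.
For example, Bertin and Zudilin \cite{BZ17} proved that
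\begin{equation}
\begin{gathered}
(x^2+x+1)(y^2+x)+kx(x+1)y,
\\
(x^2+x+1)(y^2+x^2)+\bigl(x^4+(k+2)(x^3+x)+2kx^2+1\bigr)y,
\\
y^3-y+x^3-x+kxy,
\end{gathered}
\label{three}
\end{equation}
of genus 2, 2 and 1, have the same measure for $k\ge4$.
Other identities of this kind were settled one at a time \cite{LR07,BZ16,LW19}, and Liu and Qin \cite{LQ} have found more than a hundred numerically.
Our aim is to treat all such families at once.

Write $\eta(f,g)=\log|f|\,\d\arg g-\log|g|\,\d\arg f$.
Let $P_k=kA+B$, with nonzero $A,B\in\Z[x^{\pm1},y^{\pm1}]$, be irreducible over $\overline{\Q(k)}$, and let $C_k$ be the smooth projective model of $P_k=0$.
We call $P$ a \emph{Boyd family} if it has the following three properties.
\begin{itemize}
\item[(T)] The Newton polygon of $A$ lies in the interior of that of~$B$, the edge polynomials of $B$ are up to sign products of cyclotomic polynomials, and $\m(P_k)=\log k+o(1)$ as $k\to+\infty$.
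\item[(C)] For large real $k$ we have $\m(P_k)=\frac1{2\pi}\int_{\gamma}\eta(x,y)$, with a locally constant class $\gamma\in H_1(C_k(\CC),\Q)$ reversed by complex conjugation.
\item[(E)] There are an elliptic curve $E/\Q(k)$ with nonconstant $j$-invariant, a regular differential $\omega$ on $E$ defined over $\Q(k)$, and a locally constant class $\delta\in H_1(E_k(\CC),\Q)$, such that $\frac{\d}{\d k}\m(P_k)=\frac1{2\pi i}\int_\delta\omega$ for large real~$k$.
\end{itemize}
In words: the family is tempered, Deninger's path \cite{Den97} closes up, and the derivative of the measure is a complete elliptic integral.
These are the conditions under which \eqref{boyd} is expected \cite{Boy98,RV99}.
Given~(T), condition (C) is automatic when $A$ is a monomial.
Condition (E) follows from the other two when $C_k$, or its quotient by $(x,y)\mapsto(1/x,1/y)$ in the reciprocal case, is a nonisotrivial curve of genus one.
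The families \eqref{three} are Boyd families. In general neither the degree nor the genus is bounded.

\begin{theorem}
\label{th1}
There is a finite set $\mathcal F$ of Laurent polynomials $f(x,y)$, with algebraic integer coefficients and general fibre of genus one, with the following property.
For every Boyd family $P$ there are $f\in\mathcal F$ and $b\in\Z$ such that
$$
\m(P_{k+b})=\m(k-f) \qquad\text{for all large real }k.
$$
The curves $E_{k+b}$ arising in this way fall into finitely many isomorphism classes over $\Q(k)$.
\end{theorem}

Coincidences are therefore unavoidable. The second theorem says exactly when they occur.
Call the largest open half-line on which $\m(P_k)$ is real-analytic and increasing the \emph{range} of~$P$.
(Negative parameters are covered by replacing $A$ with $-A$.)

\begin{theorem}
\label{th2}
There is an absolute constant $C$ with the following property.
Let $P$ and $Q$ be Boyd families with elliptic curves $E$ and $\wt E$, and let $k$ and $l$ be integers in their respective ranges, with $\m(P_k)>C$ and $\m(Q_l)>C$.
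Then the following are equivalent:
\begin{itemize}
\item[(i)] $E_k$ and $\wt E_l$ are isogenous over $\Q$;
\item[(ii)] $d\,\m(P_k)=e\,\m(Q_l)$ for some coprime $d,e\in\{1,\dots,6\}$;
\item[(iii)] for some such $d,e$ and some integers $b,c$ and $t>0$, we have $k=t^e+b$, $l=t^d+c$ and
$$
d\,\m(P_{s^e+b})=e\,\m(Q_{s^d+c}) \qquad\text{for all real }s\ge t.
$$
\end{itemize}
For any other fixed rational value of $\m(P_k)/\m(Q_l)$, the two measures are bounded in terms of that value alone.
\end{theorem}

Thus the commensurability predicted by \eqref{boyd} holds for all Boyd families simultaneously, once the measures exceed an absolute constant.
We do not prove \eqref{boyd} itself, and we do not compute $\mathcal F$ or~$C$.

In Section~\ref{ssym} we move the symbol $\{x,y\}$ from $C_k$ to~$E_k$.
This follows Bosman \cite{Bos04}, Lal\'\i n--Wu \cite{LW19} and Liu--Qin \cite{LQ}, who use explicit quotient maps; here the map is produced from~(E).
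Lemmas~\ref{lem:temp} and~\ref{lem:int} are forms of the temperedness and integrality criteria of Rodriguez Villegas \cite{RV99}; see also \cite{DK11}.
In Section~\ref{ssurf} we show that $E$ defines a rational elliptic surface whose period point is torsion of bounded order, and Theorem~\ref{th1} follows from the Torelli theorem of Gross, Hacking and Keel \cite{GHK15}.
Lutz \cite{Lut} used that theorem to classify the maximally mutable Laurent polynomials of genus one, for which the period point is trivial.
In Section~\ref{scoin} we combine Theorem~\ref{th1} with Runge's method and Mazur's isogeny theorem to get Theorem~\ref{th2}.
Section~\ref{sfinale} shows that the bound 6 is sharp and that $C$ cannot be dropped.

\section{The symbol}
\label{ssym}

We write $K_2(F)$ for $K_2(F)\otimes\Q$, additively, and call $\xi\in K_2(F)$ \emph{unramified} at a discrete valuation if its tame symbol there is torsion.
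The following standard facts will be used freely; see \cite[Chapter~III]{Wei13} and \cite{RV99} for background.
The tame symbol of a transfer is the product of the norms of the tame symbols above it.
On a smooth surface, the divisors of the tame symbols of $\xi$ add up to zero.
The map $\dlog\{f,g\}=\dlog f\wedge\dlog g$ takes transfers to traces.
The form $\dlog\xi$ has at most simple poles, whose residues are, up to sign, the logarithmic differentials of the tame symbols.
If $\xi$ is unramified on a compact Riemann surface, then $\eta(\xi)$ has well-defined periods, and
$\int_\delta\eta(\phi_*\xi)=\int_{\phi^*\delta}\eta(\xi)$ for every finite map~$\phi$.

For a Boyd family, the function field of the curve $C$ over $\Q(k)$ is $\Q(x,y)$, with $k=-B/A$.

\begin{lemma}
\label{lem:temp}
Let $L$ be a field of characteristic zero. Then $\{x,y\}$ is unramified at every discrete valuation $w$ of $L(x,y)$ with $w(k)\ge0$.
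\end{lemma}

\begin{proof}
We may assume that $u=(w(x),w(y))$ is nonzero.
Consider the face of the Newton polygon of $B$ on which $u$ is minimal.
The coefficients in the relation $kA+B=0$ are $w$-integral, so the terms off this face have valuation greater than the minimum of~$u$.
The vertex coefficients are $\pm1$. Hence the face is an edge, and the residue of the primitive monomial along it is a zero of the edge polynomial, that is, a root of unity.
Up to sign, the tame symbol is a power of this residue.
\end{proof}

\begin{lemma}
\label{lem:int}
Let $L$ be a number field and $g\in L[X^{\pm1},Y^{\pm1}]$.
Suppose that the origin is interior to the Newton polygon of $g$, and that every vertex coefficient is $c$ times a root of unity.
Suppose also that, for every finite extension $L'/L$, the symbol $\{X,Y\}$ is unramified at all discrete valuations $w$ of $L'(X,Y)$ with $w(g)\ge0$.
Then $1/c$ and the coefficients of $g/c$ are algebraic integers.
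\end{lemma}

\begin{proof}
Fix a finite place $v$ of $L$ and extend it to the Gauss valuation of $L(k)$, with valuation ring~$\mathcal O$.
Let $G_\nu$, $\nu\in\Z^2$, be the coefficients of $G=(g-k)/c$. It suffices to show that $v(G_\nu)\ge0$ for all~$\nu$.

If this fails, the lower convex hull of the points $(\nu,v(G_\nu))$ has height $0$ over the vertices and negative height somewhere, so it has a nonhorizontal two-dimensional face.
Thus for some nonzero $u\in\Q^2$ the minimum of $v(G_\nu)+u\cdot\nu$ is attained on a noncollinear set.
Enlarge $L$ so that $u=(v(\alpha),v(\beta))$ with $\alpha,\beta\in L$, and put $X=\alpha X_1$, $Y=\beta Y_1$.
After division by a constant, $G$ becomes a polynomial $G_1$ over $\mathcal O$ whose reduction has a two-dimensional Newton polygon.
The reduction therefore has an irreducible factor $h$ whose Newton polygon is not a segment orthogonal to~$u$.

The local ring of $\mathcal O[X_1^{\pm1},Y_1^{\pm1}]/(G_1)$ at the generic point of the curve $h=0$ is a one-dimensional noetherian domain with fraction field $L(X,Y)$.
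By the Krull--Akizuki theorem it is dominated by a discrete valuation~$w$.
We have $w(g)=w(k)=0$, and $(a_1,a_2)=(w(X),w(Y))$ is a positive multiple of~$u$.
The tame symbol of $\{X,Y\}$ at $w$ is a constant times $X_1^{a_2}Y_1^{-a_1}$.
By the choice of $h$ this function is nonconstant on $h=0$, a contradiction.
\end{proof}

Now take any family of complex curves over a curve, with a nonconstant function $k$ on the base.
Let $\xi$ be a class in $K_2$ of the function field that is unramified on the generic fibre, and write $\dlog\xi=\d k\wedge\omega_\xi$.
Then $\omega_\xi$ is regular on the generic fibre.
Since $\d\eta(\xi)=\Im\dlog\xi$, Stokes' formula gives, away from finitely many fibres,
\begin{equation}
\d\int_\gamma\eta(\xi)=\Im\biggl(\int_\gamma\omega_\xi\cdot\d k\biggr).
\label{stokes}
\end{equation}

\begin{lemma}
\label{lem:rigid}
Suppose that the monodromy on the rational $H_1$ of the fibres has no nonzero invariants.
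If $\int_\gamma\omega_\xi$ vanishes identically, so does $\int_\gamma\eta(\xi)$.
\end{lemma}

\begin{proof}
The classes $\gamma$ with $\int_\gamma\omega_\xi\equiv0$ form a subrepresentation.
On it $\int_\gamma\eta(\xi)$ is constant by~\eqref{stokes}, and so defines a monodromy-invariant linear form.
The monodromy is semisimple \cite[4.2.6]{Del71}, so this form is zero.
\end{proof}

The lemma applies to any nonisotrivial elliptic family, whose monodromy has finite index in $\mathrm{SL}_2(\Z)$.
It also applies to $C_k$, because invariant classes in $H^1$ come from a smooth compactification of the total space \cite[4.1.1]{Del71}, which is a rational surface.

\begin{proposition}
\label{prop:xi}
For every Boyd family there are a number field $L\subset\CC$ and a class $\xi\in K_2(L(k)(E))$ such that
\begin{itemize}
\item[(a)] $\dlog\xi=\d k\wedge\omega$;
\item[(b)] for every field $L'\supset L$, the class $\xi$ is unramified at all discrete valuations $w$ of $L'(k)(E)$ with $w(k)\ge0$;
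\item[(c)] $\m(P_k)=\frac1{2\pi}\int_\delta\eta(\xi)$ for large real~$k$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\dlog\{x,y\}=\d k\wedge\omega_C$.
For real $k$ the period $\int_\gamma\omega_C$ is purely imaginary, so (C), (E) and \eqref{stokes} give $\int_\gamma\omega_C=\int_\delta\omega$.
This function is nonzero by~(T).

Put $H=H_1(C_k,\Q)$ and $V=H_1(E_k,\Q)$.
Since $V$ is irreducible, analytic continuation shows that every period of $\omega$ on $V$ is a period of $\omega_C$ on~$H$.
By semisimplicity there is a monodromy-equivariant map $\iota\colon V\to H$ with
\begin{equation}
\int_{\iota v}\omega_C=\int_v\omega \qquad\text{for all } v\in V.
\label{iota}
\end{equation}
The equivariant maps form a Hodge substructure of $\operatorname{Hom}(V,H)$ by \cite[4.1.2]{Del71}.
One of type $(1,-1)$ or $(-1,1)$ kills a line in $V\otimes\CC$, hence is zero, as $V$ is absolutely irreducible.
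So $\iota$ is a morphism of Hodge structures, and a multiple of it is induced by a homomorphism $E\to\Jac C$ over $\CC(k)$ \cite[4.4.3]{Del71}.
As $\Qb(k)$ is algebraically closed in $\CC(k)$, this homomorphism is defined over $L(k)$ for some number field~$L$.

Compose its dual with the map $C\to\Jac C$, $z\mapsto(\deg\mathfrak d)[z]-\mathfrak d$, where $\mathfrak d$ is a divisor of positive degree over $\Q(k)$.
We obtain a nonconstant map $\phi\colon C\to E$ with $\iota=\rho\phi^*$ for some $\rho\in\Q^\times$.
Set $\xi=\rho\phi_*\{x,y\}$.
By \eqref{iota} the differentials $\rho\phi_*\omega_C$ and $\omega$ have the same periods, which gives~(a).
Lemma~\ref{lem:temp} gives~(b), and Lemma~\ref{lem:rigid} applied to the class $\gamma-\iota\delta$ gives~(c).
\end{proof}

\section{The surface}
\label{ssurf}

Let $S\to\mathbb P^1$ be the relatively minimal elliptic surface of $E$, and let $D$ be its fibre at $k=\infty$.
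Both are defined over~$\Q$; we view them over $\Qb\subset\CC$.

\begin{lemma}
\label{lem:rat}
The surface $S$ is rational, the divisor of $\d k\wedge\omega$ is $-D$, and $D$ has Kodaira type $I_n$ with $n\ge1$.
\end{lemma}

\begin{proof}
The map $\phi$ is a dominant rational map from the $(x,y)$-plane to~$S$. So $S$ is rational by Castelnuovo's theorem, and $K_S\sim-D$.
By Proposition~\ref{prop:xi} the divisor $\operatorname{div}(\dlog\xi)+D_{\mathrm{red}}$ is effective.
It is linearly equivalent to $D_{\mathrm{red}}-D\le0$, so both vanish.
Thus $D$ is reduced, and the tame symbol of $\xi$ along each of its components is nonconstant.
As $\xi$ is unramified off $D$, the zeros and poles of these functions lie over singular points of~$D$.
In types $I_0$, $II$, $III$ and $IV$, the normalisation of a component has at most one such point, so these types are excluded.
\end{proof}

Thus $(S,D)$ is a \emph{Looijenga pair}: a rational surface with an anticanonical cycle of rational curves.
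Let $\Lambda\subset\Pic S$ be the lattice orthogonal to all components of~$D$.
The \emph{period point} is the restriction map $\chi\colon\Lambda\to\Pic^0(D)\cong\Qb^\times$; blowing up nodes of $D$ does not change it.
We need three results of \cite{GHK15}.
\begin{itemize}
\item[(1)] After successive blow-ups of nodes, a Looijenga pair has a \emph{toric model}. That is, it becomes the blow-up of a smooth toric surface at smooth points of the boundary, the \emph{centres} (repetitions allowed), with the cycle as the strict transform of the boundary \cite[Lemma~1.3]{GHK15}.
\item[(2)] The restriction to the boundary of a line bundle on a smooth projective toric surface is represented by a divisor supported at the points with coordinate $-1$ \cite[Lemma~2.8]{GHK15}.
\item[(3)] Two pairs are isomorphic if they have toric models of the same combinatorial type (the same toric surface, with the same number of centres on each boundary curve) and the same period point \cite[Corollary~2.10]{GHK15}.
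\end{itemize}

Fix any toric model as in~(1). Its torus $T$ is an open subset of $S\setminus D$, so $k$ restricts on $T$ to a Laurent polynomial $g(X,Y)$.
Near each corner of the toric surface, $1/g$ is regular and vanishes exactly on the two boundary curves.
Hence the origin is interior to the Newton polygon of $g$, and each edge corresponds to a boundary curve.
The zeros of an edge polynomial are points of indeterminacy of $g$, so they are centres.
We write $[g^j]_0$ for the constant term of~$g^j$.

\begin{proposition}
\label{prop:g}
After rescaling $X$ and $Y$ we have $\xi=r\{X,Y\}$ with $r\in\Q^\times$.
In these coordinates the centres and the vertex coefficients of $g$ are roots of unity, all coefficients of $g$ are algebraic integers, all $[g^j]_0$ lie in $\Z$, and
$$
\m(P_k)=\m(k-g) \qquad\text{for large real }k.
$$
\end{proposition}

\begin{proof}
The class $\xi$ is unramified on~$T$. So its tame symbols along the two axes of the affine plane are monomials, whose orders at the origin cancel.
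Subtracting a suitable combination of $\{X,Y\}$, $\{X,\beta\}$ and $\{\alpha,Y\}$, with $\alpha,\beta$ constant, leaves a class unramified on the whole plane.
By Milnor's exact sequence, used twice, that class comes from $K_2(\Qb)=0$.
The coefficient $r$ of $\{X,Y\}$ is nonzero because $\dlog\xi\ne0$, and a rescaling absorbs the other two terms.

An exceptional curve over a centre is not a pole of~$k$, and the tame symbol of $\{X,Y\}$ along it is, up to sign, a nonzero power of the coordinate of the centre.
So the centres are roots of unity, and the vertex coefficients of $g$ are roots of unity times a single number~$c$.
By Proposition~\ref{prop:xi}(b) and Lemma~\ref{lem:int}, the number $1/c$ and the coefficients of $g/c$ are algebraic integers.

For large complex $k$, the polynomial $k-g$ has no zeros with $|X|=|Y|=1$.
The path $\{|X|=1,\,|Y|>1\}$ on $E_k$, suitably oriented, is then a closed cycle $\epsilon$, invariant under the monodromy at infinity.
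Jensen's formula and \eqref{stokes} give
\begin{equation}
\frac1{2\pi}\int_\epsilon\eta(X,Y)=\m(k-g)-\log|c|,
\qquad
\frac1{2\pi i}\int_\epsilon\frac\omega r=\sum_{j=0}^\infty\frac{[g^j]_0}{k^{j+1}}.
\label{jensen}
\end{equation}
Since $D$ has type $I_n$, the period of $\omega$ over a class not proportional to $\epsilon$ is asymptotic to a nonzero multiple of $k^{-1}\log k$.
Conditions (T) and (E) therefore force $\delta=\epsilon/r$.
Now Proposition~\ref{prop:xi}(c) reads $\m(P_k)=\m(k-g)-\log|c|$, and $|c|=1$ by~(T).

Finally, let $\sigma\in\operatorname{Gal}(\Qb/\Q)$.
The form $\d k\wedge\omega$ is defined over $\Q$, so $\dlog\xi^\sigma=\dlog\xi$.
By Lemma~\ref{lem:rigid}, Proposition~\ref{prop:xi}(c) holds for $\xi^\sigma$ as well, and we may repeat the last paragraph with the conjugate toric model.
It gives $|c^\sigma|=1$. It also shows that the series in \eqref{jensen} is unchanged by $\sigma$, since both it and its conjugate equal $\frac{\d}{\d k}\m(P_k)$.
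By Kronecker's theorem $1/c$ is a root of unity, and the remaining claims follow.
\end{proof}

\begin{proposition}
\label{prop:fin}
The pairs $(S,D)$ attached to Boyd families fall into finitely many isomorphism classes over~$\Qb$.
\end{proposition}

\begin{proof}
By (2) and Proposition~\ref{prop:g}, every line bundle on the blown-up surface restricts on the cycle to a divisor supported at roots of unity.
So $\chi$ takes its values in the roots of unity.
The Galois group of $\Q$ acts on $\Pic S\cong\Z^{10}$ through a finite group, whose order is absolutely bounded by Minkowski's theorem.
The one-dimensional torus $\Pic^0(D)$ splits over an extension of degree at most~2, and $\chi$ is Galois-equivariant.
Hence the values of $\chi$ have bounded degree, and $\chi^N=1$ for an absolute constant~$N$.

A rational elliptic surface with a section is obtained from $\mathbb P^2$ by nine blow-ups \cite[Theorem~5.6.1]{CD89}.
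Each contracted $(-1)$-curve has anticanonical degree~1, so it is a component of the cycle or meets it once transversally.
Thus $D$ maps to a nodal cubic, to a conic with a secant, or to a triangle; each of these is unique up to projective equivalence.
Blow-ups at nodes commute with blow-ups at smooth points of the cycle, so we may perform the former first.
They lead to one of finitely many pairs, for each of which we fix a toric model as in~(1).
The other blow-ups add at most nine centres.
Only finitely many combinatorial types occur, each with finitely many period points satisfying $\chi^N=1$, and (3) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Fix a toric model, and a basis of characters of its torus, for each class in Proposition~\ref{prop:fin}.
As $[g]_0\in\Z$, an integer shift of the parameter makes $[g]_0=0$; we then call the family \emph{normalised}.

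Take two normalised families with isomorphic pairs, and identify the pairs.
The fibration is given by the linear system $|D|$, so the two parameters satisfy $\wt k=ak+a_0$.
The two coordinate systems on $T$ supplied by Proposition~\ref{prop:g} differ by a translation.
It is a translation by a torsion point, because in both systems the centres on two nonparallel edges are roots of unity.
Thus $\wt g(X,Y)=a\,g(\zeta_1X,\zeta_2Y)+a_0$ with roots of unity $\zeta_1,\zeta_2$.
The constant terms give $a_0=0$, and the vertex coefficients show that $a$ is a root of unity.
Both $j$-invariants have rational coefficients and a pole of order $n$ at infinity, so $a^n$ is rational and $a^{2n}=1$.

Up to torsion translations, which preserve the Mahler measure, there are thus finitely many polynomials~$g$. They form the set~$\mathcal F$.
Moreover, when $a=1$ we get an isomorphism between the two elliptic curves over $\Qb(k)$ matching their differentials $\omega/r$.
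An isomorphism with this property is unique, hence defined over $\Q(k)$.
\end{proof}

\section{The coincidences}
\label{scoin}

Consider a normalised family, with Laurent polynomial~$f$, and scale $\omega$ so that $\d k\wedge\omega=\dlog\{X,Y\}$.
For large $|k|$ put
\begin{gather*}
p(k)=\frac1{2\pi i}\int_\epsilon\omega=\sum_{j\ge0}\frac{[f^j]_0}{k^{j+1}},
\qquad
M(k)=k\exp\biggl(-\sum_{j\ge2}\frac{[f^j]_0}{jk^j}\biggr),
\\
\mu(k)=\m(k-f)=\log|M(k)|=\frac1{2\pi}\int_\epsilon\eta(X,Y).
\end{gather*}
The series $M(k)=k+O(1/k)$ has rational coefficients.
We fix a second normalised family, with parameter $l$, and mark its data with tildes.
In the two propositions below, $k$ and $l$ are positive and large enough for these series to converge and for the fibres to be smooth.

We begin with Runge's classical argument.

\begin{lemma}
\label{lem:runge}
Let $k,l$ be nonconstant functions on a smooth irreducible projective curve $Z/\Q$, both taking integer values at infinitely many common points of $Z(\Q)$.
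Then their poles together make up a single closed point.
\end{lemma}

\begin{proof}
Infinitely many of the points converge in $Z(\CC)$ to a pole $z_0$.
Suppose that some other closed point $z_1$, not containing $z_0$, is a pole.
Choose a nonconstant $h\in\Q(Z)$ with no pole except~$z_1$.
It is integral over $\Q[k,l]$, so a nonzero multiple of it takes integer values at our points.
These values are bounded near $z_0$, so $h$ takes some value infinitely often, which is absurd.
\end{proof}

\begin{proposition}
\label{prop:iso}
For all but finitely many pairs of integers $k,l$ with $E_k$ and $\wt E_l$ isogenous over $\Q$, the ratio $\mu(k)/\wt\mu(l)$ belongs to a fixed finite set of positive rational numbers.
\end{proposition}

\begin{proof}
By the theorems of Mazur and Kenku \cite{Maz78,Ken82}, there is then a $\Q$-isogeny $\psi\colon E_k\to\wt E_l$ of degree at most 163.
The triples $(k,l,\psi)$ with $\deg\psi\le163$ form a $\Q$-scheme of finite type on which both $k$ and $l$ are quasi-finite, as the $j$-invariants are nonconstant.
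It suffices to treat a one-dimensional component carrying infinitely many of our rational points.
Let $Z$ be its smooth projective model.
By Lemma~\ref{lem:runge} the functions $k$ and $l$ have a single closed point $z$ as their pole, say of orders $e$ and~$d$.

On the elliptic surface over $Z_\CC$ obtained from $E$, consider $\xi=\{X,Y\}$ and $\wt\xi=\psi^*\{\wt X,\wt Y\}$.
The forms $\dlog\xi=\d k\wedge\omega$ and $\dlog\wt\xi=\d l\wedge\psi^*\wt\omega$ are defined over~$\Q$.
Hence $\dlog\wt\xi=h\dlog\xi$ with $h\in\Q(Z)$.
Let $z_0$ be a complex point over~$z$.
The cycles $\epsilon$ and $\wt\epsilon$ span the invariants of the local monodromy at $z_0$, so $\psi_*\epsilon=\rho\wt\epsilon$ with $\rho\in\Q^\times$.
Integration over $\epsilon$ gives
$$
\rho\,\wt p(l)\,\d l=h\,p(k)\,\d k,
$$
and therefore $h(z_0)=\rho d/e$.
Call this rational number~$h_0$. The function $h-h_0$ is defined over $\Q$, so it vanishes at every complex point over~$z$.

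The form $\dlog\xi$ has only simple poles, all lying over~$z$.
Consequently
$$
\Theta=\dlog(\wt\xi-h_0\xi)=(h-h_0)\dlog\xi
$$
is holomorphic on a smooth projective model of the surface.
The form $\Im\Theta$ is exact on a Zariski open set, so its class is a combination of divisor classes and has type $(1,1)$.
It also has type $(2,0)+(0,2)$. Thus $\Theta=0$.

Lemma~\ref{lem:rigid} now gives $\rho\wt\mu(l)=h_0\mu(k)$, that is, $d\mu(k)=e\wt\mu(l)$, in a punctured neighbourhood of each~$z_0$.
All but finitely many of the integer points lie in these neighbourhoods.
\end{proof}

To determine the possible ratios we use local exponents.
For $k_0\in\CC$, let $-\beta(k_0)$ be the least exponent at $k_0$ of the Picard--Fuchs equation of~$\omega$.
By Lemma~\ref{lem:rat} the differential $\omega$ is minimal at every finite place.
Since $S$ has Euler number 12, the discriminant $\Delta(k)$ of $\omega$ is a polynomial of degree $12-n$.
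Jacobi's formula $\Delta=(2\pi/\omega_1)^{12}q\prod_{\nu\ge1}(1-q^\nu)^{24}$, in which $\omega_1$ is a primitive period, shows that
$$
12\beta(k_0)=\ord_{k_0}\Delta-\max\{0,-\ord_{k_0}j\}.
$$
In particular,
\begin{equation}
\beta(k_0)\ge0 \qquad\text{and}\qquad \sum_{k_0\in\CC}\beta(k_0)<1.
\label{beta}
\end{equation}

\begin{proposition}
\label{prop:pow}
Let $d,e$ be coprime positive integers such that $d\mu(k)=e\wt\mu(l)$ has infinitely many integer solutions.
Then $d,e\le6$, and there are $b,c\in\Z$ such that
\begin{equation}
d\mu(s^e+b)=e\wt\mu(s^d+c) \qquad\text{for all large real }s.
\label{func}
\end{equation}
All but finitely many integer solutions have the form $(k,l)=(t^e+b,t^d+c)$ with $t$ a positive integer, and have $E_k$ isogenous to $\wt E_l$ over~$\Q$.
\end{proposition}

\begin{proof}
\emph{Step 1: the solutions lie on a curve.}
The equations $M(k)=u^e$ and $\wt M(l)=u^d$ define convergent series
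$$
k(u)=u^e+O(u^{-e})\in\Q((u^{-e})), \qquad l(u)=u^d+O(u^{-d})\in\Q((u^{-d})),
$$
and the large real solutions correspond to the large positive values of~$u$.
The polynomials of degree at most $N$ in each of $k,l$ form a space of dimension $(N+1)^2$, and give series with a pole of order at most $(d+e)N$.
Taking $N$ large, we find a nonzero $F\in\Z[k,l]$ with $F(k(u),l(u))=O(1/u)$.
It vanishes at all large integer solutions, and hence identically in~$u$.

Let $Z$ be the smooth projective curve with function field $\Q(k(u),l(u))$.
The embedding of this field in $\Q((1/u))$ defines a rational point at which $k$ and $l$ have poles of orders $e$ and $d$, because $d$ and $e$ are coprime.
By Lemma~\ref{lem:runge} there are no other poles.
So $k$ has degree $e$, and the conjugates over $\CC(k)$ of a function $h(u)\in\CC(Z)$ are the $h(\zeta u)$ with $\zeta^e=1$. The same holds for $l$, with $d$ in place of~$e$.
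It follows that
$$
w=\prod_{\zeta^d=1}k(\zeta u)
$$
is a polynomial in $l$ of degree~$e$.
Being a series in $u^{-e}$, it is also a polynomial in $k$, of degree~$d$.
As the degrees are coprime, $\CC(k)\cap\CC(l)=\CC(w)$.

\emph{Step 2: the two polynomials are powers.}
Define $\Pi$ by
$$
\Pi\,\d w=d\,p(k)\,\d k=e\,\wt p(l)\,\d l=de\,\frac{\d u}u.
$$
It is a series in $u^{-de}$, hence in~$1/w$.
The two Picard--Fuchs equations give two monic second-order equations for $\Pi$ in the variable $w$, with coefficients in $\CC(k)$ and in $\CC(l)$.
They coincide: otherwise $\Pi$ would satisfy a first-order equation with algebraic coefficients, whereas the monodromy of $E$ stays irreducible on finite covers.
So $\Pi$ satisfies a second-order equation over~$\CC(w)$.
Let $-\alpha(w_0)$ be its least exponent at $w_0\in\CC$.
If $k_0$ lies over $w_0$ with ramification index $\nu$, then
\begin{equation}
1-\beta(k_0)=\nu\bigl(1-\alpha(w_0)\bigr),
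\label{alpha}
\end{equation}
and likewise for~$l$.
By \eqref{beta} we have $0\le\alpha<1$ everywhere, and $\alpha\ge1/2$ at every critical value of either polynomial.
Summing \eqref{alpha} over $k_0$ gives $\sum\beta=d\sum\alpha-(d-1)$, so $\sum\alpha<1$.
Hence the two polynomials have at most one finite critical value $w_0$ between them.
A polynomial with no finite critical value other than $w_0$ is $w_0$ plus a power of a linear polynomial. Comparing leading terms, we get
\begin{equation}
(k-b)^d=(l-c)^e \qquad\text{on } Z
\label{cusp}
\end{equation}
for some $b,c\in\CC$.

If $d>1$, then $(k-b)/u^e$ is a series in $u^{-de}$. Its coefficient of $u^{-e}$ is $-b$, so $b=0$.
Similarly $c=0$ if $e>1$. If $d=e=1$ we may take $c=0$.
In every case the existence of integer solutions shows that $b,c\in\Z$.
Now \eqref{cusp} yields \eqref{func} and the stated form of the large integer solutions.

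\emph{Step 3: the bound~$6$.}
Suppose that $d>1$, and remove the singular points from the $w$-line.
Its fundamental group is generated by the loop around infinity, which fixes $\Pi$, and by the normal subgroup belonging to the cyclic cover $w-w_0=\pm k^d$.
The orbit of $\Pi$ under that subgroup spans a two-dimensional $\Q$-space of periods.
This space is therefore stable under the whole monodromy group.
The local eigenvalue $\exp\bigl(2\pi i(1-\alpha(w_0))\bigr)$ is thus a root of unity of degree at most~2.
Since $0<1-\alpha(w_0)\le1/d$ by \eqref{alpha}, we get $d\le6$. By symmetry $e\le6$.

\emph{Step 4: the isogeny.}
Differentiating \eqref{func} gives $s^ep(s^e+b)=s^d\wt p(s^d+c)$.
By analytic continuation in $s$ and irreducibility, the periods of $s^e\omega$ and those of $s^d\wt\omega$ span the same $\Q$-subspace of~$\CC$.
At a large integer $s=t$ we obtain a complex isogeny $E_k\to\wt E_l$ that pulls $\wt\omega$ back to a rational multiple of~$\omega$.
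An isogeny is determined by its effect on differentials, so this one is defined over~$\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Shifting the parameters, we may assume that $P$ and $Q$ are normalised.
By Theorem~\ref{th1} only finitely many pairs $(\mu,E)$ occur.
Choose $k_1$ so that, for all of them, $\mu$ is analytic and the fibres are smooth on $[k_1,\infty)$.
The analytic functions $\m(P_k)$ and $\mu(k)$ agree on the part of this half-line that lies in the range of~$P$.
If $k\le k_1$ lies in the range, then $\m(P_k)\le\m(P_{k_1})=\mu(k_1)$ by monotonicity.
Hence, once $C$ exceeds all the numbers $\mu(k_1)$, the hypotheses give $\m(P_k)=\mu(k)$ and $\m(Q_l)=\wt\mu(l)$. Increasing $C$ forces $k$ and $l$ to be as large as we please.

Propositions~\ref{prop:iso} and~\ref{prop:pow} show that (i) implies (iii) with finitely many exceptions $(k,l)$.
Proposition~\ref{prop:pow} shows that (ii) implies (i) with finitely many exceptions, and (iii) trivially implies~(ii).
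As there are finitely many pairs $(\mu,E)$, a single $C$ removes all the exceptions.
For any other rational ratio, Proposition~\ref{prop:pow} leaves only finitely many solutions, which proves the last assertion.
\end{proof}

\begin{remark}
If the curves of two Boyd families $P$ and $Q$ are isogenous over $\Q(k)$, then $\m(P_k)=\m(Q_k)$ throughout the intersection of the ranges.
Indeed, at large integers the ratio of the measures lies in a finite set and tends to~1, while their difference is a convergent series in~$1/k$.
This accounts for the equality of the measures of the polynomials \eqref{three} for large~$k$.
\end{remark}

\section{Sharpness of Theorem~\ref{th2} and further comments}
\label{sfinale}

Every ratio allowed by Theorem~\ref{th2} occurs. Take
\begin{alignat*}{3}
f_1&=\frac{(1+x+y)^6}{x^2y^3}, &\qquad
f_2&=\frac{(1+x+y^2)^3}{xy}, &\qquad
f_3&=\frac{(1+x^3+y)^2}{xy},
\\
f_4&=y+\frac{(1+x)^6}{x^2y^3}, &
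f_5&=xy^2+\frac{(1+x)^3}{x^2y^3}, &
f_6&=x+y+\frac1{x^2y^3}.
\end{alignat*}
The families $k-f_e$ satisfy (T) and~(C).
They are generically irreducible: each Newton polygon is two-dimensional and has a primitive vertex, so no $f_e$ is composite.
By the multinomial theorem, $[f_e^j]_0$ vanishes unless $e$ divides $j$, and
$$
[f_e^{e\nu}]_0=\frac{(6\nu)!}{\nu!\,(2\nu)!\,(3\nu)!}.
$$
These numbers are the coefficients of ${}_2F_1(\frac16,\frac56;1;432z)$, which is $(2\pi i)^{-1}$ times a period of $\d X/(2Y+X)$ on $Y^2+XY=X^3-z$.
So (E) holds as well, with $z=k^{-e}$.
For large $k$ we get $e\,\m(k-f_e)=\m(k^e-f_1)$, and therefore
$$
d\,\m(t^e-f_d)=e\,\m(t^d-f_e) \qquad\text{for } 1\le d,e\le6 \text{ and large } t.
$$

The constant $C$ is needed. For $P_k=x+1/x+y+1/y+k$, the parameters 5 and 16 lie in the range and give isogenous curves of conductor~15, but
$$
6\,\m(P_{16})=11\,\m(P_5)
$$
by \cite{LR07,Lal10}.
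Theorem~\ref{th2} says that identities of this exotic kind are confined to measures of bounded size, uniformly over all Boyd families. It does not prove the ones that remain conjectural in that region.

Finally, Theorem~\ref{th1} reduces conjecture \eqref{boyd}, for the large members of Boyd families of every genus, to finitely many families of genus one.
The proof of Proposition~\ref{prop:fin} indicates how to look for them, through the torsion period points of rational elliptic surfaces over~$\Q$.
An explicit list, together with an explicit value of~$C$, would be the natural next step.

\end{document}
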